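# Single-Photon Interferometry of Semiconductor Disorder below the Wavelength of Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angular correlations of the light emitted by a quantum wire with a reflecting end are shown to determine its disorder on scales arbitrarily far below the wavelength. Within the effective-mass model with a constant emission source, the electron and hole potentials in a segment of the wire are obtained separately. This holds for any strength of disorder and Coulomb interaction, any homogeneous linewidth, and any aperture. A resolution $\ell$ requires a spectral range of order $\ell^{-2}$ and amplifies the noise by a factor of order $\ell^{-5/2}$. Both powers are proved to be optimal.

---

Interface steps and alloy fluctuations decide where the carriers in a semiconductor nanostructure localize, how they move, and at which energies they recombine. Much of this disorder varies over tens of nanometers or less, and it acts differently on electrons and holes. The emitted light offers a nondestructive probe, but its wavelength is close to a micrometer. It is therefore important to know whether far-field data contain the two microscopic potentials, and how much of this information survives measurement errors.

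Near-field spectroscopy maps confinement potentials below the wavelength by scanning a probe [1]. In the far field, one can locate spectrally isolated emitters [2], study exciton localization by resonant Rayleigh scattering [3], or find unstable spots by fluctuation imaging [4]. A recent hyperspectral inversion yields statistical parameters of an optically averaged landscape [5]. The work closest to ours is that of Bozsoki *et al.* [6], who obtained the landscape itself by Fourier transforming the interference contrast between two emission directions [7]. Their formula gives the sum of the electron and hole energies. It was derived for uncoupled sites and tested numerically with hopping and Coulomb interaction. Both Ref. [6] and its analytical sequel [8] identify the wavelength as the resolution limit. For a finite object, analytic continuation formally passes this limit, but the noise then grows exponentially with the gain in resolution [9].

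In this Letter, we prove that carrier motion removes the wavelength limit at only a polynomial cost in noise. A pair above the band gap consists of two waves with a short de Broglie wavelength. One carrier is reflected by the end of the wire, the other by the disorder, and their recombination records a hologram in the spectrum. The idea of an internal electron wave as a probe is familiar from x-ray absorption fine structure [10] and photoelectron holography [11]. From the theory of inverse problems we borrow the use of approximate high-frequency solutions [12,13] and the removal of a compact error term by a uniqueness argument [14]. In Refs. [12,13], the external probe oscillates on the scale to be resolved. Here all detected modes stay within a fixed, arbitrarily small aperture.

We use the effective-mass limit of the low-density model of Ref. [6]. The electron and the hole have coordinates $x,y>0$, and the wave function vanishes at $x=0$ and at $y=0$. Let $\alpha=m_e/(m_e+m_h)$ and $\beta=1-\alpha$. We measure energies from the gap and set $\hbar=2\mu=1$, where $\mu$ is the reduced mass. Then

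$$
H=-\beta\partial_x^2-\alpha\partial_y^2+\mathcal V,\qquad
\mathcal V=V_e(x)+V_h(y)-V_C(x-y). \tag{1}
$$

The disorder potentials $V_{e,h}$ and the regularized Coulomb interaction $V_C$ are real and bounded, with $|\mathcal V|\le W$. They need not be small or smooth. The interaction is known, and so are $V_{e,h}$ outside the segment under study. We choose the unit of length so that this segment is $[b,1]$, with $0<b<1$.

The interferometer superposes emission directions whose momenta along the wire satisfy $|q|\le q_0$. We need only real, even superpositions $f(x)=\int_0^{q_0}c(q)\cos(qx)\,dq$, and denote by $\mathcal M$ those of unit norm in $L^2(\mathbb R)$. As in Ref. [6], we take a constant emission source and a constant dephasing $\gamma>0$. Up to a fixed prefactor, the stationary correlation between two modes $f,g\in\mathcal M$ is

$$
\begin{gathered}
U_{fg}(\omega)=\operatorname{Im}G_{fg}(\omega+i\gamma),\\
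G_{fg}(z)=\int_0^\infty f(x)\,\psi_g(x,x)\,dx,\qquad
\psi_g=(H-z)^{-1}\big[g(x)\delta(x-y)\big].
\end{gathered}\tag{2}
$$

This is the continuum form of Eq. (8) of Ref. [6], written for general pairs of directions.

To state the result, consider two landscapes that agree outside $[b,1]$, and mark the second by a tilde. Their difference is the pair $D=(D_e,D_h)$, where $D_{e,h}=V_{e,h}-\tilde V_{e,h}$, with norm $\|D\|=\|D_e\|_2+\|D_h\|_2$. Define

$$
\varepsilon(\Omega)=\sup_{f,g\in\mathcal M,\ |\omega|\le\Omega}|U_{fg}(\omega)-\tilde U_{fg}(\omega)|,\qquad
\mathcal R_D(\ell)=\sup_{|\xi|\le\ell}\|D(\cdot+\xi)-D\|. \tag{3}
$$

The first quantity is the discrepancy of the data in a spectral window. The second measures the structure of $D$ finer than $\ell$. Our main result is the following.

*If $m_e\ne m_h$, there are constants $C$ and $\ell_0>0$, depending only on $\alpha,b,q_0,\gamma,W$, such that any two such landscapes satisfy*

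$$
\boxed{\ \|D\|\le C\left[\ell^{-5/2}\,\varepsilon(4\ell^{-2})+\mathcal R_D(\ell)\right]\quad\text{for all }0<\ell\le\ell_0.\ } \tag{4}
$$

Thus every landscape that fits the data is close to the true one down to the scale $\ell$. The wavelength enters the constants through $q_0$, but sets no lower bound on $\ell$.

The mechanism is easiest to see for normal emission, weak disorder, and $V_C=0$. Both carriers then occupy the same standing wave $\sin kx$, with total energy $k^2$. The first-order shift of this energy is proportional to $\int(V_e+V_h)(1-\cos2kx)\,dx$. Hence the spectrum near $\omega=k^2$ responds to the spatial frequency $2k$, however small the photon momentum is.

We now treat the fully interacting problem. Below, $A\lesssim B$ and $A=O(B)$ involve constants that depend only on the parameters listed above and on fixed auxiliary functions. For a pair wave function, put

$$
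N(\psi)^2=\sup_x\int|\psi|^2dy+\sup_y\int|\psi|^2dx .
$$

Integrating the derivative of $|\psi|^2$ along one coordinate gives

$$
N(\psi)^2\le4\|\psi\|\|\nabla\psi\|,\qquad
\int|\psi(x,x)|^2dx\le2\|\psi\|\|\nabla\psi\|. \tag{5}
$$

The second inequality shows that $\psi_g$ is well defined in the Sobolev space $H_0^1$ of the quadrant. We identify any pair $d=(d_e,d_h)$ supported in $[b,1]$ with the function $d_e(x)+d_h(y)$. By the Cauchy–Schwarz inequality,

$$
\|d\psi\|\le\|d\|N(\psi),\qquad
\Big|\iint d\,\psi\tilde\psi\Big|\le\|d\|N(\psi)N(\tilde\psi). \tag{6}
$$

Since $H$ is real and symmetric, the resolvent identity gives the exact relation

$$
\Delta(z)\equiv G_{fg}(z)-\tilde G_{fg}(z)=-\iint D\,\psi_f\tilde\psi_g\,dx\,dy. \tag{7}
$$

To evaluate it, write $z=\kappa^2$ with $\sigma=\operatorname{Im}\kappa>0$. Let $X=\alpha x+\beta y$, $Y=\alpha x-\beta y$, and $r=x-y$. The kinetic energy equals $-\partial_r^2-\alpha\beta\partial_X^2$. We approximate $\psi_g$ by a direct wave and its mirror image,

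$$
u_g=\frac{i}{2\kappa}\left[g(X)e^{i\kappa|r|}-g(Y)e^{i\kappa(x+y)}\right]. \tag{8}
$$

This function satisfies both boundary conditions because $g$ is even. Differentiation yields

$$
(H-z)u_g=g\,\delta(r)+\rho_g,\qquad \rho_g=\mathcal Vu_g-\alpha\beta\,u_{g''}.
$$

Therefore $\psi_g=u_g+v_g$, where $v_g=-(H-z)^{-1}\rho_g$.

Set $k_1=1+\gamma+\sqrt W$. We use either $\kappa=k+i$ with $k\ge k_1$, or $\kappa=i\sigma$ with $\sigma\ge2k_1$. The spectrum of $H$ lies in $[-W,\infty)$, so $\|(H-z)^{-1}\|\le2/(\sigma|\kappa|)$ in both cases. Every derivative of $g$ is bounded in $L^2$ and $L^\infty$, uniformly on $\mathcal M$. It follows that

$$
\|u_g\|+N(u_g)\lesssim\frac1{|\kappa|\sigma^{1/2}},\qquad
\|v_g\|\lesssim\frac1{|\kappa|^2\sigma^{3/2}},\qquad
N(v_g)\lesssim\frac1{(|\kappa|\sigma)^{3/2}}. \tag{9}
$$

The last bound uses Eq. (5) and the energy inequality

$$
\min(\alpha,\beta)\|\nabla v_g\|^2\le\|\rho_g\|\|v_g\|+(|z|+W)\|v_g\|^2.
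$$

These estimates hold for every real function $\mathcal V(x,y)$ bounded by $W$ and include multiple scattering to all orders.

Take $\kappa=k+i$. By Eqs. (6) and (9), every term in Eq. (7) that contains $v_f$ or $\tilde v_g$ is $O(k^{-3}\|D\|)$. The remaining term involves

$$
\begin{aligned}
-4\kappa^2u_fu_g={}&(fg)(X)\,e^{2i\kappa|r|}+(fg)(Y)\,e^{2i\kappa(x+y)}\\
&-\big[f(X)g(Y)+f(Y)g(X)\big]e^{2i\kappa\max(x,y)} .
\end{aligned}\tag{10}
$$

For the contribution of $D_e(x)$, we integrate over $y$ first. In the first two terms, and in the third for $y>x$, the exponential oscillates in $y$ and decays at infinity. An integration by parts then gives a factor $1/k$. Only the third term with $y<x$ survives at leading order. The contribution of $D_h$ is treated in the same way. Since $\kappa^{-2}=k^{-2}+O(k^{-3})$, we obtain

$$
\operatorname{Im}\Delta\big((k+i)^2\big)=-\frac{S(k)}{4k^2}+O\!\left(\frac{\|D\|}{k^3}\right),\qquad
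S(k)=\int F(s)\sin(2ks)\,ds, \tag{11}
$$

where

$$
\begin{aligned}
F(s)&=e^{-2s}\big[w_e(s)D_e(s)+w_h(s)D_h(s)\big],\\
w_e(s)&=\int_{-s}^{s}f(\alpha s+\beta t)\,g(\alpha s-\beta t)\,dt,
\end{aligned}\tag{12}
$$

and $w_h$ follows from $w_e$ by exchanging $\alpha$ and $\beta$. Equation (11) is the hologram. The optical modes enter through smooth weights that multiply the potentials, and they impose no cutoff on $k$.

An experiment supplies $U_{fg}$ at a fixed linewidth and over a finite range of energies. The linewidth is easily handled, because $U_{fg}$ is a Lorentzian average of a real spectral measure and Lorentzian widths add under convolution:

$$
\operatorname{Im}\Delta\big((k+i)^2\big)=\int P_k\,(U_{fg}-\tilde U_{fg})\,d\omega,\qquad
P_k(\omega)=\frac{(2k-\gamma)/\pi}{(\omega-k^2+1)^2+(2k-\gamma)^2}. \tag{13}
$$

To truncate this integral, let $\lambda\ge2W$ and introduce the norm $\|\psi\|_\lambda^2=\langle\psi,(H+\lambda)\psi\rangle$. By Eq. (5), both $N(\psi)$ and $|\int g\,\psi(x,x)\,dx|$ are $O(\lambda^{-1/4}\|\psi\|_\lambda)$. Hence $\|\psi_g\|_\lambda\lesssim\lambda^{-1/4}$ at $z=-\lambda$. We pass to other $z$ with the operator $(H+\lambda)(H-z)^{-1}$. It commutes with $H$ and has norm at most $1+|z+\lambda|/\operatorname{Im}z$. Equation (6) now gives

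$$
\Big|\iint d\,\psi_f\tilde\psi_g\Big|\lesssim\frac{\lambda\|d\|}{(\operatorname{Im}z)^2}
\qquad\text{for }|\operatorname{Re}z|\le\lambda,\quad 0<\operatorname{Im}z\le2\lambda. \tag{14}
$$

Choose a smooth cutoff $0\le\chi\le1$ that is supported in $[-1,1]$ and equals one on $[-\frac12,\frac12]$. For $k_1\le k\le K$, the tail $[1-\chi(\omega/4K^2)]P_k$ is the sum of the functions

$$
T_\lambda(\omega)=[\chi(\omega/\lambda)-\chi(2\omega/\lambda)]P_k(\omega),\qquad \lambda=8K^2,\,16K^2,\,32K^2,\dots
$$

Each is supported in $\lambda/4\le|\omega|\le\lambda$ and obeys $|T_\lambda^{(j)}|\lesssim k\lambda^{-2-j}$ for $j\le3$. We use the standard identity [15]

$$
\begin{aligned}
\int T_\lambda\,\Delta(\omega+i\gamma)\,d\omega={}&\int\Big(T_\lambda+i\lambda T_\lambda'-\tfrac12\lambda^2T_\lambda''\Big)\Delta(\omega+i\gamma+i\lambda)\,d\omega\\
&-\frac i2\int_0^\lambda\eta^2d\eta\int T_\lambda'''\,\Delta(\omega+i\gamma+i\eta)\,d\omega .
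\end{aligned}\tag{15}
$$

It is verified by differentiating $\int(T_\lambda+i\eta T_\lambda'-\frac12\eta^2T_\lambda'')\Delta(\omega+i\gamma+i\eta)\,d\omega$ with respect to $\eta$ and integrating by parts. By Eq. (14), both terms on the right are $O(k\lambda^{-2}\|D\|)$. Their sum over $\lambda$ is $O(kK^{-4}\|D\|)$, which is within the error in Eq. (11). Thus

$$
S(k)=-4k^2\int\chi\Big(\frac{\omega}{4K^2}\Big)P_k\,(U_{fg}-\tilde U_{fg})\,d\omega+O\!\left(\frac{\|D\|}{k}\right),\qquad k_1\le k\le K. \tag{16}
$$

This is a direct prescription for the fine structure of the disorder. One subtracts the spectrum of a reference wire, smooths the difference with $P_k$, and reads off a sine transform. The constant in the error term grows at most as $(1+W)^2$, since $W$ enters only through $\rho_f$ and $\tilde\rho_g$.

Equation (16) does not cover low values of $k$, where the carriers may be bound or strongly scattered. For this range we first prove a uniqueness statement. Let $H$ and $\tilde H$ have any real potentials bounded by $W$. Let $d$ be any real $L^2$ pair supported in $[b,1]$, not necessarily their difference, and put $I_{fg}(z)=\iint d\,\psi_f\tilde\psi_g$. We claim that

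$$
\operatorname{Im}I_{fg}(\omega+i\gamma)=0\ \text{ for all }|\omega|\le1\text{ and }f,g\in\mathcal M
\quad\Longrightarrow\quad d=0. \tag{17}
$$

The function $I_{fg}$ is analytic outside $[-W,\infty)$, so the hypothesis makes it real on the whole line $\operatorname{Im}z=\gamma$. Schwarz reflection extends its restriction to $\operatorname{Im}z\ge\gamma$ to an entire function. By Eq. (14), this function grows at most linearly and tends to zero along the positive imaginary axis. Liouville's theorem gives $I_{fg}\equiv0$.

We may therefore take $z=-\sigma^2$ and let $\sigma\to\infty$. On the support of $d$, the mirror term in Eq. (8) is exponentially small, and so is the error made by extending the $r$ integration to the whole line. Put $p=fg$. We expand $p(X)$ in $r$, using $X=x-\beta r$ for $d_e$ and $X=y+\alpha r$ for $d_h$. The zeroth and second moments of $e^{-2\sigma|r|}$ are $1/\sigma$ and $1/(2\sigma^3)$. With Eqs. (6) and (9), this gives

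$$
\begin{aligned}
0={}&\frac1{4\sigma^3}\int p\,(d_e+d_h)+\frac1{16\sigma^5}\int p''(\beta^2d_e+\alpha^2d_h)\\
&+O\big(\sigma^{-7/2}(\|du_f\|+\|du_g\|)+\sigma^{-6}\|d\|\big).
\end{aligned}\tag{18}
$$

The error is $O(\sigma^{-5}\|d\|)$, so the first integral vanishes.

Fix a real, even Schwartz function $\varphi$ with $\varphi(0)=1$ and Fourier support in $[-1,1]$. For $0<\tau\le q_0$, the functions

$$
f(x)=\varphi(\tau x),\qquad g_n(x)=x^{2n}\varphi(\tau x) \tag{19}
$$

are multiples of modes in $\mathcal M$, and $fg_n\to x^{2n}$ in $C^2[0,1]$ as $\tau\to0$. Even polynomials are dense in $L^2[b,1]$. We conclude that $d_h=-d_e$.

Now $d=d_e(x)-d_e(y)$ is small in the mean near $r=0$. Up to exponentially small terms,

$$
\|du_f\|^2\lesssim\sigma^{-2}\int e^{-2\sigma|r|}\,\|d_e-d_e(\cdot-r)\|_2^2\,dr=o(\sigma^{-3}),
$$

because translations are continuous in $L^2$. The same holds for $u_g$. The error in Eq. (18) is therefore $o(\sigma^{-5})$, and $(\beta^2-\alpha^2)\int p''d_e=0$. Since $\alpha\ne\beta$, the modes (19) show that all even moments of $d_e$ vanish. This proves Eq. (17).

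Next we turn uniqueness into an estimate. For fixed modes, any $K_0$, and any $\theta>0$, there is a constant $C_{\theta,K_0}$ such that all admissible pairs of landscapes satisfy

$$
\sup_{0\le k\le K_0}|S(k)|\le\theta\|D\|+C_{\theta,K_0}\,\varepsilon(1). \tag{20}
$$

Suppose this were false. Since $|S|\lesssim\|D\|$, there would be a sequence of pairs with $\sup|S_n|>\theta\|D_n\|$ and $\varepsilon_n(1)/\|D_n\|\to0$. Along a subsequence, $d_n=D_n/\|D_n\|$ converges weakly in $L^2$ to some $d$, and $\mathcal V_n,\tilde{\mathcal V}_n$ have weak-$*$ limits in $L^\infty$.

Fix $z=\omega+i\gamma$ and any $g\in\mathcal M$. The functions $\psi_{g,n}$ are bounded in $H_0^1$ and hence precompact in $L^2$ on bounded sets. Every weak limit thus solves the equation with the limiting potential and equals its unique solution $\psi_g$. The identity

$$
\gamma\|\psi_{g,n}\|^2=\operatorname{Im}\int g(x)\,\psi_{g,n}(x,x)\,dx
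$$

shows that the $L^2$ norms converge as well. The convergence is therefore strong in $L^2$, and Eq. (5) gives $N(\psi_{g,n}-\psi_g)\to0$. The same argument applies to $\tilde\psi_{g,n}$.

By Eq. (6) and the weak convergence of $d_n$, we may pass to the limit in Eq. (7) divided by $\|D_n\|$. The limit satisfies the hypothesis of Eq. (17), so $d=0$. The equicontinuous functions $S_n/\|D_n\|$ then tend to zero uniformly on $[0,K_0]$. This contradiction proves Eq. (20).

We can now determine the sensitivity to measurement errors. Take the two mode pairs $(f,g_0)$ and $(f,g_1)$ from Eq. (19). As $\tau\to0$, the matrix whose rows are their weights $(w_e,w_h)$ converges uniformly on $[b,1]$ to

$$
\begin{pmatrix}2s&2s\\ 2s^3(\alpha^2+\beta^2/3)&2s^3(\beta^2+\alpha^2/3)\end{pmatrix}.
$$

Its determinant is $\frac83(\beta-\alpha)s^4$, which stays away from zero. Fixing a sufficiently small $\tau$, we obtain $\|D\|\lesssim\|F_0\|_2+\|F_1\|_2$ for the corresponding functions (12). The two holograms thus separate the electron from the hole potential.

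For each of them, $\|F\|_2^2=\frac4\pi\int_0^\infty S^2dk$. We split this integral at $K_0\ge k_1$ and at $K=1/\ell\ge K_0$. The first part is bounded by Eq. (20). In the second, Eq. (16) gives $|S(k)|\lesssim k^2\varepsilon(4K^2)+\|D\|/k$. For the third, note that the average of $|e^{2ik\xi}-1|^2$ over $0<\xi<\ell$ is at least one when $k\ge K$. Plancherel's theorem then gives $\int_K^\infty S^2dk\lesssim\mathcal R_F(\ell)^2$. The weights are smooth, so $\mathcal R_F(\ell)\lesssim\mathcal R_D(\ell)+\ell\|D\|$. Altogether,

$$
\|D\|\lesssim\big(\theta K_0^{1/2}+K_0^{-1/2}+\ell\big)\|D\|+K_0^{1/2}C_{\theta,K_0}\,\varepsilon(1)+\ell^{-5/2}\varepsilon(4\ell^{-2})+\mathcal R_D(\ell).
$$

The implicit constant is independent of $K_0$, $\theta$, and $\ell$. We first choose $K_0$ large, and then $\theta$ and $\ell_0\le1/K_0$ small, so that the first term can be absorbed on the left. Since $\varepsilon(1)\le\ell^{-5/2}\varepsilon(4\ell^{-2})$, this proves Eq. (4). Analytic continuation was needed only for the band $k\le K_0$, which does not widen as $\ell$ decreases.

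An important special case is site disorder, for which the potentials are constant on cells of length $a$. Then $\mathcal R_D(\ell)\le2\sqrt{\ell/a}\,\|D\|$ for $\ell\le a$. Taking $\ell$ to be a small fixed fraction of $a$, we find

$$
\|V_e-\tilde V_e\|_2+\|V_h-\tilde V_h\|_2\le C_1\,a^{-5/2}\,\varepsilon(C_1a^{-2}), \tag{21}
$$

with $C_1$ independent of $a$. All site energies are thus determined with an error linear in the noise, however many sites lie within one wavelength. For potentials with a given bound on their slope, $\mathcal R_D(\ell)$ is at most proportional to $\ell$. A noise level $\varepsilon$ then gives an error of order $\varepsilon^{2/7}$.

Neither power of $\ell$ in Eq. (4) can be improved. Take $V_C=0$, a clean reference wire, $D_h=0$, and $D_e=\nu\chi_0(x)\cos(\Lambda x^2)$. Here $\chi_0\neq0$ is smooth and supported in $(b,1)$, and $\Lambda$ is large. As $\nu\to0$, Eq. (7) gives

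$$
\frac{\Delta(\omega+i\gamma)}\nu\to-\int\chi_0(x)\cos(\Lambda x^2)\,m(x)\,dx,\qquad m(x)=\int_0^\infty\tilde\psi_f\tilde\psi_g\,dy, \tag{22}
$$

uniformly on $\mathcal M$ and on bounded spectral windows.

In the clean wire, $\tilde\psi_g$ is obtained exactly by applying Eq. (8) to each Fourier component $e^{iqx}$ of $g$, with $\kappa$ replaced by $\kappa_q=(z-\alpha\beta q^2)^{1/2}$. For large $\omega=k^2$ we have $\kappa_q=k+O(1)$. The $y$ integrals are elementary and have the structure of Eq. (10). They give

$$
m(x)=k^{-2}\big[A(x)e^{2ikx}+B(x)\big],
$$

where $A$, $B$, and each of their derivatives are bounded on $[b,1]$, uniformly in $k$, $f$, and $g$. For $\omega$ below any fixed value, $\operatorname{Im}\kappa_q\gtrsim1+|\omega|^{1/2}$, and $m$ itself obeys such bounds.

If $\omega\le(b\Lambda/2)^2$, the phases in Eq. (22) have slope at least $b\Lambda$ in modulus. Repeated integration by parts makes the integral smaller than any power of $1/\Lambda$. For larger $\omega$ we use van der Corput's lemma [16]: an integral with a compactly supported amplitude of bounded variation is $O(\Lambda^{-1/2})$ if the second derivative of its phase is at least $\Lambda$ in modulus. The integral in Eq. (22) is therefore $O(\Lambda^{-5/2})$ at all energies.

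On the other hand, $\|D\|$ is of order $\nu$, and $\mathcal R_D(\ell)\lesssim\nu\Lambda\ell$. Choose $\ell$ to be a small fixed multiple of $1/\Lambda$, so that the last term in Eq. (4) can be absorbed. We see that Eq. (4) fails for any exponent below $5/2$. With a spectral window $o(\ell^{-2})$, it fails for every exponent.

Three simple examples show the role of the physical assumptions.

- **Unequal masses.** For $m_e=m_h$ and even $V_C$, exchanging $V_e$ and $V_h$ leaves all data unchanged.
- **A reference reflector.** On a ring, a potential of period less than $\pi/q_0$ correlates only equal momenta within the aperture. All its translates give identical data.
- **Carrier motion.** For immobile emitters with transition energy $V(x)$, one has $U_{fg}=\int fg\,\gamma\,[(V-\omega)^2+\gamma^2]^{-1}dx$ [6,8]. For $V=\pm\chi_0\cos\Lambda x$, the difference of the two integrands has zero mean in the fast phase. The data then differ by less than any power of $1/\Lambda$, although the potentials differ by order one.

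The energies involved are moderate. For $\mu=0.05\,m_0$, a modulation with a period of 20 nm appears about 19 meV above the gap. For $\gamma=0.1$ meV, the condition $k>\gamma$ at this energy corresponds to a segment within about 1.2 μm of the end. These numbers give the scales of the effect but do not establish experimental feasibility. The constant in Eq. (4) comes from a compactness argument; we have not computed it, and it may be large. The constant source requires that the pair continuum be populated over the spectral window, and constant masses and dephasing describe real samples only over a limited range of energies. We make no claim for two-dimensional wells.

In conclusion, the wavelength of light is not a fundamental limit for single-photon interferometry of disorder. In an interacting wire with a reflecting end, the spectral range sets the resolution, and an arbitrarily small aperture suffices to determine the electron and hole potentials separately. The required precision scales as $\ell^{5/2}$, and this power is optimal.

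---

[1] Ch. Lienau *et al.*, Phys. Rev. B **58**, 2045 (1998).

[2] E. Betzig, Opt. Lett. **20**, 237 (1995).

[3] W. Langbein *et al.*, Phys. Rev. Lett. **89**, 157401 (2002).

[4] T. T. C. Sistermans, R. H. Godiksen, S. A. Elrafei, and A. G. Curto, arXiv:2603.07418.

[5] K. Wakabayashi, arXiv:2607.12325.

[6] P. Bozsoki, P. Thomas, M. Kira, W. Hoyer, T. Meier, S. W. Koch, K. Maschke, I. Varga, and H. Stolz, Phys. Rev. Lett. **97**, 227402 (2006); arXiv:cond-mat/0611411.

[7] W. Hoyer *et al.*, Phys. Rev. Lett. **93**, 067401 (2004).

[8] P. Bozsoki, W. Hoyer, M. Kira, I. Varga, P. Thomas, S. W. Koch, and H. Schomerus, arXiv:0708.2485.

[9] M. Bertero and C. De Mol, Prog. Opt. **36**, 129 (1996).

[10] D. E. Sayers, E. A. Stern, and F. W. Lytle, Phys. Rev. Lett. **27**, 1204 (1971).

[11] J. J. Barton, Phys. Rev. Lett. **61**, 1356 (1988).

[12] H. Ammari, H. Bahouri, D. Dos Santos Ferreira, and I. Gallagher, arXiv:1205.6563.

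[13] T. Liimatainen, M. Salo, and W. Trad, arXiv:2608.20673.

[14] P. Stefanov and G. Uhlmann, J. Funct. Anal. **256**, 2842 (2009); arXiv:0809.0270.

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 3.1.

[16] E. M. Stein, *Harmonic Analysis* (Princeton University Press, Princeton, 1993), Chap. VIII.
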